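# Interplay of insurance and financial risks in a discrete-time model with regular variation: all time horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** An insurer's net losses $X_i$ are discounted by random factors $Y_i$. Li and Tang found the asymptotics of the ruin probability, and of the tail of the discounted aggregate loss, under strongly regular variation of index $\alpha$. Their horizon is fixed, and it may be infinite only if $\mathrm EY^\alpha<1$. We assume ordinary regular variation and prove a precise formula that holds uniformly over all finite and infinite horizons. Subject to $\mathrm E\ln Y<0$ and mild side conditions, every value of $\mathrm EY^\alpha$ in $(0,\infty]$ is covered, and neither risk has to dominate the other. In the critical case $\mathrm EY^\alpha=1$, this answers two questions of Li and Tang and describes the passage to the Kesten–Goldie power law. We also give a necessary and sufficient condition for their linear formula.

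**Keywords:** financial risk; insurance risk; perpetuity; ratio limit theorem; regular variation; ruin probabilities; uniform asymptotics

## 1. Introduction

An insurer that invests its surplus can be ruined by its claims or by its investments. A standard model containing both risks is the following. Let $X_i$ be the net loss and $Y_i>0$ the discount factor of period $i$. The sequences $\{X,X_1,X_2,\dots\}$ and $\{Y,Y_1,Y_2,\dots\}$ are independent of each other and i.i.d., with distributions $F$ and $G$. Put $\Pi_0=1$, $\Pi_i=Y_1\cdots Y_i$, $\mu_s=\mathrm EY^s$, and
$$S_n=\sum_{i=1}^nX_i\Pi_i,\qquad M_n=\sup_{0\le k\le n}S_k.\tag{1.1}$$
Then $\Pr(M_n>x)$ is the probability of ruin by time $n\le\infty$ with initial capital $x$. The symbol $V_n$ stands for either $S_n$ or $M_n$, with the same choice throughout a statement.

Write $U\in\mathcal R_{-\alpha}$ if the tail $\overline U$ is regularly varying with index $-\alpha$. Write $U\in\mathcal R^*_{-\alpha}$ (strongly regular variation) if, in addition, independent $\xi_1,\xi_2$ with distribution $U$ satisfy $\mathrm E\xi_{1,+}^\alpha<\infty$ and $\Pr(\xi_{1,+}\xi_{2,+}>x)\sim2\mathrm E\xi_{1,+}^\alpha\,\overline U(x)$. This is convolution equivalence on the logarithmic scale.

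Li and Tang [15, Theorem 2.1] assumed that $pF+(1-p)G\in\mathcal R^*_{-\alpha}$ for all $0<p<1$, and proved
$$\Pr(V_n>x)\sim A_n\overline F(x)+B_n\overline G(x),\qquad A_n=\sum_{i=1}^n\mu_\alpha^i,\quad B_n=\sum_{i=1}^n\mu_\alpha^{i-2}\,\mathrm EV_{n-i+1,+}^\alpha .\tag{1.2}$$
Here $n$ is fixed. The case $n=\infty$ requires $\mu_\alpha<1$ and, for $S_\infty$, a logarithmic moment of $X_-$. For $\mu_\alpha=1$ they left two problems open. The first is to find precise infinite-time asymptotics other than the power law of Kesten [11] and Goldie [8]. The second is to link that law to the finite-time asymptotics when $x$ and $n$ grow together.

The closest further results fall into three groups.

* **Fixed finite horizon.** Hashorva and Li [10] dispensed with convolution equivalence. For $F,G\in\mathcal R_{-\alpha}$ with finite $\alpha$th moments, and in some related cases, they expressed $\Pr(V_n>x)$ through the tails of $X\Pi_i$ and $\Pi_i$. The form of our main formula is theirs.
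* **Infinite horizon.** For $\mu_\alpha<1$, Grey [9] treated a dominant insurance risk. Kevei [12] and Damek and Dyszewski [3] treated a heavy financial risk, under assumptions of convolution-equivalence type. For $\mu_\alpha=1$, Damek and Kołodziejek [4] allowed the loss to have an infinite $\alpha$th moment. Kevei [12] allowed $\mathrm EY^\alpha\ln Y=\infty$, under the hypotheses of the strong renewal theorem. Promyslov [16] gives a recent account of these regimes.
* **Growing horizon.** Tang and Tsitsiashvili [17] obtained uniform estimates for a dominant insurance risk. Buraczewski *et al.* [2] treated $M_n$ for $n$ proportional to $\ln x$, when the moments are finite in a neighbourhood of the relevant saddle point.

In this paper we prove one formula, uniform in $1\le n\le\infty$, for $\mu_\alpha<1$, $\mu_\alpha=1$ and $\mu_\alpha>1$. It requires no convolution equivalence, no domain-of-attraction condition and no moments beyond $\alpha$. The main tool is a ratio limit theorem for the tails of $\Pi_i$ that is uniform in the number of factors.

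Section 2 states the results, Section 3 contains the lemmas, and Section 4 gives the proofs.

## 2. Preliminaries and results

Unmarked limits refer to $x\to\infty$. We use $y_+=y\vee0$, $y_-=(-y)_+$, and the conventions $0^0=0$ and $\infty-i=\infty$. For $x>0$, put
$$q_i(x)=\Pr(\Pi_i>x),\quad r_i(x)=\Pr(X\Pi_i>x),\quad Q_n=\sum_{i=1}^nq_i,\quad R_n=\sum_{i=1}^nr_i .$$

### 2.1. Assumptions

Let $H$ be the distribution of $W=X_+Y$.

**Assumption 2.1.** For some $\alpha\ge0$, we have $H\in\mathcal R_{-\alpha}$ and
$$\overline G(x/y)-y^\alpha\overline G(x)=o(\overline H(x)),\qquad y>0.\tag{2.1}$$

If $\Pr(X>0)>0$, each of the following is sufficient:

(a) $F$ and $G$ both belong to $\mathcal R_{-\alpha}$;

(b) one of them belongs to $\mathcal R_{-\alpha}$, and the other has a tail of smaller order;

(c) the assumption of Li and Tang holds.

Indeed, $H\in\mathcal R_{-\alpha}$ follows in (a) and (b) from the corollary to Theorem 3 of Embrechts and Goldie [6], and in (c) from [15, Lemma 3.5]. This implies $\overline F+\overline G=O(\overline H)$; see Section 3. Hence (2.1) holds, both for $G$ and for $F$. In case (c) this last step uses [15, Lemma 3.4].

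The second assumption is needed only for unbounded horizons.

**Assumption 2.2.** We have $\alpha>0$, $-\infty\le\mathrm E\ln Y<0$ and $\mathrm E\ln(X_-\vee1)<\infty$. If $\mu_\alpha\ge1$, then $\ln Y$ is not concentrated on any set $b+h\mathbb Z$.

The logarithmic conditions are the usual ones for absolute convergence of $S_\infty$; see Vervaat [18]. Under Assumption 2.2, define
$$\kappa=\max\{s\in(0,\alpha]:\mu_s\le1\}.$$
For $0<\tau<\infty$, let $\beta(\tau)$ be the maximizer of $s-\tau\ln\mu_s$ on $[\kappa,\alpha]$. Set $\beta(0)=\alpha$ and $\beta(\infty)=\kappa$.

If $\mu_\alpha\le1$, then $\beta(\tau)\equiv\alpha$. Otherwise $\mu_\kappa=1$, and $\ln\mu_s$ is strictly convex and increasing on $[\kappa,\alpha]$. In either case $\beta(\cdot)$ is continuous and nonincreasing on $[0,\infty]$.

### 2.2. The main result

With $X$ independent of $V_k$, define
$$d_k(s)=\mathrm E\big[(X+V_k)_+^s-X_+^s-V_{k,+}^s\big],\qquad 0\le k\le\infty,\tag{2.2}$$
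and consider the relation
$$\Pr(V_n>x)\sim\sum_{i=1}^n\Pr(X\Pi_i>x)+\sum_{i=1}^nd_{n-i}(s)\Pr(\Pi_i>x).\tag{2.3}$$

**Theorem 2.1.** *Let Assumption 2.1 hold.*

*(a) Relation (2.3) holds with $s=\alpha$ for every fixed $n\in\mathbb N$.*

*(b) If Assumption 2.2 holds and $\mu_\alpha\le1$, then (2.3) holds with $s=\alpha$, uniformly for $n\in\mathbb N\cup\{\infty\}$.*

*(c) If Assumption 2.2 holds, $1<\mu_\alpha\le\infty$, and $\mathrm EX_-^a<\infty$ for some $a>0$, then (2.3) holds with $s=\beta(n/\ln x)$, uniformly for $n\in\mathbb N\cup\{\infty\}$.*

*In (a) and (b), the second sum is to be omitted if $\mathrm EW^\alpha=\infty$. In all other cases its coefficients are finite. Both sides of (2.3) are of the exact order $R_n(x)$.*

Part (a) is a modest extension of [10] in the i.i.d. setting. Parts (b) and (c) are the main contribution.

Part (b) covers $n=\infty$ and $\mu_\alpha=1$ even when $\mathrm EY^\alpha\ln Y=\infty$. It also covers every way in which $x$ and $n$ can grow together. Under Assumption 2.2, it therefore settles both problems of [15]. For the simplest example, take $X\equiv1$. Then *every* $G\in\mathcal R_{-\alpha}$ with $\alpha>0$ and $\mu_\alpha\le1$ satisfies
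$$\Pr(S_\infty>x)\sim\mathrm E\big[(1+S_\infty)^\alpha-S_\infty^\alpha\big]\sum_{i=1}^\infty\Pr(\Pi_i>x).$$

In part (c), the range $\beta<\alpha$ overlaps with [2], whereas the boundary range $\beta=\alpha$ lies outside the hypotheses of that paper. The power moment of $X_-$ can be dropped if the expectation in (2.2) is truncated; see (4.1).

We keep the independence assumption of [15, Theorem 2.1]. The results of [2, 3, 4, 12] allow dependence within a period, and in that respect they are not contained in Theorem 2.1.

### 2.3. Two consequences

The first consequence determines exactly when the tails of products collapse to the linear formula.

**Theorem 2.2.** *Let Assumption 2.1 hold with $\mathrm EW^\alpha<\infty$, and let (2.1) hold also with $F$ in place of $G$. Suppose either that $2\le n<\infty$, or that $n=\infty$, $\mu_\alpha<1$ and $\mathrm E\ln(X_-\vee1)<\infty$. Then (1.2) holds if and only if*
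$$\Pr(XY_1Y_2>x)\sim\mu_\alpha^2\,\overline F(x)+2\mu_\alpha\mathrm EX_+^\alpha\,\overline G(x).\tag{2.4}$$
*For $M_\infty$, the "if" part does not need the logarithmic moment.*

The assumption of Li and Tang implies (2.4), by [15, Lemma 3.5]. If $G\in\mathcal R_{-\alpha}$ and $\overline F=o(\overline G)$, the proof below shows that (2.4) forces $G\in\mathcal R^*_{-\alpha}$. There are distributions in $\mathcal R_{-\alpha}\setminus\mathcal R^*_{-\alpha}$ with finite $\alpha$th moment [14]. For such $G$, formula (1.2) fails, while Theorem 2.1 still applies.

The second consequence makes the critical transition explicit.

**Corollary 2.1.** *Let Assumptions 2.1 and 2.2 hold with $\mu_\alpha=1$, $\mathrm EX_+^\alpha<\infty$ and $m=\mathrm EY^\alpha\ln Y<\infty$. Put $D=\mathrm E[(X+V_\infty)_+^\alpha-V_{\infty,+}^\alpha]$.*

*(a) We have $0<D<\infty$ and, uniformly for $n\in\mathbb N$,*
$$x^\alpha\Pr(V_n>x)=\frac D{\alpha m}\,\mathrm E[\Pi_n^\alpha;\Pi_n>x]+o(1).$$
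*In particular, $\Pr(V_n>x)\sim\Pr(V_\infty>x)\sim D(\alpha m)^{-1}x^{-\alpha}$ if $n/\ln x\to\tau>1/m$.*

*(b) Suppose that $\overline F(x)=x^{-\alpha}\ell_1(\ln x)$ and $\overline G(x)=x^{-\alpha}\ell_2(\ln x)$, where $\ell_1,\ell_2$ are regularly varying with indices $-\rho_1<-1$ and $-\rho_2<-2$. If $n\to\infty$ and $n/\ln x\to\tau<1/m$, then*
$$\Pr(V_n>x)\sim n\overline F(x)\int_0^1\frac{du}{(1-m\tau u)^{\rho_1}}+Dn^2\,\overline G(x)\int_0^1\frac{u\,du}{(1-m\tau u)^{\rho_2}} .$$

In the setting of (b), $A_n=n$ and $B_n\sim Dn^2/2$. Thus (1.2) persists for $n=o(\ln x)$, and its coefficients change on the scale $\ln x$. The Kesten–Goldie law takes over at $n\approx m^{-1}\ln x$.

## 3. Lemmas

Assumption 2.1 is in force from now on. Write $t=\ln x$, and set $q_i(x/y)=0$ for $y\le0$. The positive constants $C,c$ may change from line to line. They do not depend on $x$ or on summation indices and, under Assumption 2.2, they do not depend on $n$.

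Potter's bounds [1, Theorem 1.5.6] give, for $\varepsilon>0$ and $y\ge1$,
$$\overline H(z/y)\le Cy^{\alpha+\varepsilon}\overline H(z)\quad(z>0),\qquad \overline H(zy)\le Cy^{-\alpha+\varepsilon}\overline H(z)\quad(z\ge1).\tag{3.1}$$
Choose $a\in(0,1]$ with $\Pr(X>a)\Pr(Y>a)>0$. Then $\overline H(az)\ge c(\overline F(z)+\overline G(z))$, so $\overline F+\overline G\le C\overline H$ on $(0,\infty)$. In particular, $X_+$ and $Y$ have all moments of order in $(0,\alpha)$. Since $r_i(x)=\mathrm E\overline H(x/\Pi_{i-1})$, we get, for $i\ge1$, $x>0$ and $y\ge1$,
$$r_i(x/y)\le Cy^{\alpha+\varepsilon}r_i(x),\qquad q_i(x)+q_{i-1}(x)\le Cr_i(x),\qquad r_i(x)\le C_0\,r_{i+1}(x).\tag{3.2}$$

Under Assumption 2.2, put $\gamma=\kappa/2$. By convexity $\mu_\gamma<1$, so $R_\infty(x)<\infty$. Fix $\sigma>0$ such that
$$\theta:=\mu_\gamma e^{(\alpha+1)\sigma}<1.\tag{3.3}$$

Call a sequence of pairs $(n,x)$ with $x\to\infty$ *admissible* in either of two cases:

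* $n$ is a fixed integer, in which case we put $\beta=\alpha$;
* Assumption 2.2 holds, $n\to\infty$ (the value $\infty$ being allowed) and $n/t\to\tau\in[0,\infty]$, in which case we put $\beta=\beta(\tau)$.

Under Assumption 2.2, every sequence with $x\to\infty$ has an admissible subsequence. Uniform statements therefore need only be checked along admissible sequences.

Let $\widetilde G(dy)=y^\beta G(dy)/\mu_\beta$, read as the zero measure if $\mu_\beta=\infty$. If $\mu_\beta<\infty$, then $\widetilde\Pr$ and $\widetilde{\mathrm E}$ refer to i.i.d. factors with law $\widetilde G$.

**Lemma 3.1.** *Along an admissible sequence with $\tau>0$, we have $\mu_\beta<\infty$ and*
$$x^{-\beta}\sup_{1\le i\le n}\mu_\beta^i\le x^{o(1)}R_n(x).$$

*Proof.* If $\mu_\alpha\le1$, use $R_n(x)\ge\overline H(x)=x^{-\alpha+o(1)}$.

Otherwise, let $m>0$ be the left derivative of $\ln\mu_s$ at $\beta$. By optimality of $\beta$, we have $\mu_\beta<\infty$; moreover, $\tau m\le1$ if $\beta>\kappa$, and $\tau m\ge1$ if $\beta<\alpha$. Thus $m=\widetilde{\mathrm E}\ln Y<\infty$.

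Put $j=n\wedge\lfloor t/m\rfloor$. For each $\varepsilon>0$, the weak law under $\widetilde\Pr$ eventually gives
$$q_{j-1}(e^{(m-\varepsilon)j})\ge\tfrac12\mu_\beta^{j-1}e^{-\beta(m+\varepsilon)j}.$$
Multiply by $\overline H(xe^{-(m-\varepsilon)j})$ and let $\varepsilon\downarrow0$ to obtain
$$r_j(x)\ge x^{-\beta-o(1)}\mu_\beta^j\,e^{-(\alpha-\beta)(t-jm)}.$$
Either $\beta=\alpha$ or $jm\sim t$. Also, either $\mu_\beta=1$ or $j=n+o(t)$. The claim follows. ∎

For $i=o(t)$, an error factor $x^{o(1)}$ is too crude. The next lemma replaces it by an error that is subexponential in the number of factors.

**Lemma 3.2.** *Let $\alpha>0$. For all $L,\varepsilon>0$, there are $\eta,C>0$ such that*
$$q_k(xe^v)\le Ce^{\varepsilon k-\alpha v}r_k(x)\qquad\text{whenever }1\le k\le\eta\ln x\text{ and }|v|\le Lk.$$

*Proof.* For $v\le0$, use (3.2). Let $v>0$, $0<\lambda<1$ and $\eta=\lambda/L$.

On $\{\Pi_k>xe^v\}$, the $\lceil\lambda k\rceil$ largest factors have a product exceeding $x^\lambda\ge e^v$. Hence either one factor exceeds $e^v$, or some $l$ factors with $2\le l\le\lceil\lambda k\rceil$ have their product in $(e^v,e^{2v}]$.

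Let $0<\delta<\alpha$. By (3.1), the first possibility contributes at most
$$k\,\mathrm E\overline G\big(e^v(1\vee x/\Pi_{k-1})\big)\le Cke^{-(\alpha-\delta)v}r_k(x).$$
By (3.2), each choice of $l$ factors contributes at most
$$\begin{aligned}\mathrm E\big[q_{k-l}(xe^v/\Pi_l);e^v<\Pi_l\le e^{2v}\big]&\le CC_0^l\,r_k(x)\,\mathrm E\big[(\Pi_le^{-v})^{\alpha+\delta};\Pi_l\le e^{2v}\big]\\&\le C(C_0\mu_{\alpha-\delta})^le^{-(\alpha-3\delta)v}r_k(x).\end{aligned}$$
Choose $\delta\le\varepsilon/(6L)$. Then choose $\lambda$ so small that $\sum_{l\le\lceil\lambda k\rceil}\binom kl(C_0\mu_{\alpha-\delta})^l\le Ce^{\varepsilon k/2}$. ∎

We next bound the conditional law of one factor, given that the product is large. The use of empirical frequencies for this purpose comes from classical proofs of strong ratio limit theorems, such as those of Neveu and of Kingman and Orey [13].

**Lemma 3.3.** *Consider an admissible sequence with $n\to\infty$ and a Borel set $I\subset(0,\infty)$. If $\beta=\alpha$, let $\zeta=1$ and let $I$ have compact closure in $(0,\infty)$. If $\beta<\alpha$, let $\zeta\in\{1,X\}$. For each $p>\widetilde G(I)$, there are $C,c>0$ such that, eventually and for all $i\le n$,*
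$$\Pr(Y_1\in I,\zeta\Pi_i>x)\le p\Pr(\zeta\Pi_i>x)+Ce^{-ci}R_n(x).$$

*Proof.* We may assume $p<1$. Choose $0<\lambda<1/2$ and $p'$ with $\widetilde G(I)<p'<p-\lambda$. Let $j=\lfloor\lambda i\rfloor$, and let $N$ count the factors among $Y_1,\dots,Y_i$ that lie in $I$. By exchangeability, the left-hand side equals $\mathrm E[N/i;\zeta\Pi_i>x]$, and
$$\Pr(N>pi,\zeta\Pi_i>x)\le(p-\lambda)^{-j}\Pr(Y_1,\dots,Y_j\in I,\zeta\Pi_i>x).$$
It therefore suffices to show, for each $\varepsilon>0$, that eventually
$$\Pr(Y_1,\dots,Y_j\in I,\zeta\Pi_i>x)\le Ce^{\varepsilon i}(p')^jR_n(x).\tag{3.4}$$
Let $\eta>0$ be small. There are three cases.

*Case $i\le\eta t$ and $\beta=\alpha$.* Choose $K>1$ such that $I\subset J=[1/K,K]$ and $\mathrm E[Y^\alpha;Y\in I]\le p'\,\mathrm E[Y^\alpha;Y\in J]$. For small $\eta$, Lemma 3.2 at the level $x/z$, with $L=2\ln K$, gives
$$z^\alpha q_{i-j}(x/y)\le Ce^{\varepsilon i}y^\alpha r_{i-j}(x/z),\qquad y,z\in[K^{-j},K^j].$$
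Integrate $y$ against the law of $\Pi_j$ restricted to $\{Y_1,\dots,Y_j\in I\}$. Integrate $z$ against its law restricted to $\{Y_1,\dots,Y_j\in J\}$. This gives (3.4).

*Case $i\le\eta t$ and $\beta<\alpha$.* Take $s\in(\beta,\alpha)$. For small $\eta$, the probability is at most $C\mu_s^ix^{-s}\le C(p')^jx^{-(s+\beta)/2}$. Now apply Lemma 3.1.

*Case $i>\eta t$.* For large $x$ this occurs only if $\tau>0$. Markov's inequality bounds the probability by $C\widetilde G(I)^j\mu_\beta^ix^{-\beta}$. Apply Lemma 3.1 and note that $x^{o(1)}\le e^{\varepsilon i}$. ∎

The following ratio limit theorem is the key step.

**Lemma 3.4.** *Along every admissible sequence, and for every $y>0$,*
$$\sum_{i=1}^n|q_i(x/y)-y^\beta q_i(x)|=o(R_n(x))\qquad\text{and}\qquad R_n(x/y)\sim y^\beta R_n(x).$$

*Proof.* Let $\zeta=1$ if $\beta=\alpha$, and let $\zeta\in\{1,X\}$ otherwise. We first prove
$$\sum_{i=1}^n\big|\Pr(y\zeta\Pi_i>x)-y^\beta\Pr(\zeta\Pi_i>x)\big|=o(R_n(x)).\tag{3.5}$$
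For a set $A$ of indices $i\le n$, which may vary with $x$, put
$$U_k(y)=\frac1{R_n(x)}\sum_{i\in A,\ i>k}\Pr(y\zeta\Pi_{i-k}>x),\qquad k\ge0.$$
These functions are nondecreasing and bounded by $C(1\vee y)^{\alpha+1}$. By Helly's theorem, we may pass to a subsequence along which $U_k\to u_k$ pointwise for all $k$.

It suffices to show $u_0(y)=y^\beta u_0(1)$ in two cases: when $A$ is a fixed singleton, and when $\min A\to\infty$. The first case handles the terms $i\le i_0$ of (3.5), where $i_0\to\infty$ slowly enough. The second handles the two sets of indices $i>i_0$ on which the difference is positive and negative, respectively.

*Step 1: a recursion for $\beta=\alpha$.* We split according to the size of one factor, as in [6]. For $x\ge K$,
$$U_k(y)=\mathrm E[U_{k+1}(yY);yY\le K]+B_K(y),$$
where
$$B_K(y)=\frac1{R_n(x)}\sum_{i\in A,\ i>k}\mathrm E\,\overline G\Big(\frac{K\vee(x/\Pi_{i-k-1})}y\Big).$$
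We have
$$|B_K(y)-y^\alpha B_K(1)|\le\sup_{z\ge K}\frac{|\overline G(z/y)-y^\alpha\overline G(z)|}{\overline H(z)}.$$
Let $x\to\infty$ and then $K\to\infty$. By (2.1), there are constants $c_k\ge0$ such that
$$u_k(y)=\mathrm Eu_{k+1}(yY)+c_ky^\beta.\tag{3.6}$$

*Step 2: singletons.* Let $A=\{i\}$. If $\beta=\alpha$, start from $u_i=0$ and use backward induction in (3.6). If $\beta<\alpha$, then $u_0=0$ by Markov's inequality and Lemma 3.1.

*Step 3: $\min A\to\infty$.* Summing Lemma 3.3 at the level $x/y$ gives
$$\limsup\mathrm E[U_{k+1}(yY);Y\in I]\le\widetilde G(I)u_k(y).\tag{3.7}$$
If $\beta<\alpha$, take $I=(K,\infty)$. This justifies passing to the limit in $U_k(y)=\mathrm EU_{k+1}(yY)$, so (3.6) holds with $c_k=0$.

If $\mu_\beta=\infty$, then (3.7) gives $u_1(yY)=0$ a.s., and (3.6) finishes the argument. Assume now that $\mu_\beta<\infty$, and put $f_k(y)=\mu_\beta^ky^{-\beta}u_k(y)$. By (3.6) and (3.7), for each $y$,
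$$f_k(y)=\widetilde{\mathrm E}f_{k+1}(yY)+\mu_\beta^kc_k,\qquad f_{k+1}(yY)\le f_k(y)\quad\text{a.s.}$$
Define
$$g_k(y)=\lim_{l\to\infty}\widetilde{\mathrm E}f_{k+l}(y\Pi_l)=f_k(y)-\sum_{l\ge k}\mu_\beta^lc_l\ \ge0.$$
Then $g_k(y)=\widetilde{\mathrm E}g_{k+1}(yY)$. Integrating $f_{k+l+1}(y\Pi_lY)\le f_{k+l}(y\Pi_l)$ over $\Pi_l$ and letting $l\to\infty$ gives $g_{k+1}(yY)\le g_k(y)$ a.s. Together these imply $g_{k+1}(yY)=g_k(y)$ a.s.

Consider the numbers $z>0$ such that $g_k(z\,\cdot)=g_k$ Lebesgue-a.e. for all $k\ge1$. They form a closed multiplicative group, which by Fubini's theorem contains $Y_1/Y_2$ a.s.

* If $\mu_\alpha\ge1$, this group is $(0,\infty)$ by Assumption 2.2. Thus $g_1$, and hence $g_0$, is a.e. constant.
* If $\mu_\alpha<1$ and $Y$ is not constant, the group contains some $z>1$. Then $\operatorname{ess\,sup}g_0\le\operatorname{ess\,sup}g_k\le\sup_{[1,z]}f_k\le C\mu_\alpha^k\to0$.
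* If $\mu_\alpha<1$ and $Y$ is constant, then $Y<1$ and $u_0=0$.

In each case $u_0(y)$ is a.e. a constant multiple of $y^\beta$. By monotonicity, this holds everywhere. We have proved (3.5), and with it the whole lemma for $\beta<\alpha$.

*Step 4: the second assertion for $\beta=\alpha$.* For $x\ge K$,
$$R_n(x/y)=\mathrm E\big[Q_{n-1}(x/(yW));yW\le K\big]+\sum_{i=1}^n\mathrm E\,\overline H\Big(\frac{K\vee(x/\Pi_{i-1})}y\Big).$$
Pass to a subsequence with $Q_{n-1}(x)/R_n(x)\to b$. Argue as in Step 1, using (3.5) and $H\in\mathcal R_{-\alpha}$. Every limit of $R_n(x/y)/R_n(x)$ then has the form $b\,\mathrm E(yW)^\alpha+b'y^\alpha$, where the first term is absent if $b=0$. This equals $1$ at $y=1$, so it equals $y^\alpha$. ∎

Under Assumption 2.2 we have $\beta\ge\kappa>\gamma$. Lemma 3.4 therefore yields an $x_0\ge1$ such that
$$R_n(ex)\le e^{-\gamma}R_n(x)\qquad\text{for all }x\ge x_0\text{ and }n\le\infty.\tag{3.8}$$
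The next lemma shows that errors of order $o(R_n(x))$ are negligible.

**Lemma 3.5.** *If $n$ is fixed and finite, then $\Pr(S_n>x)\ge cR_n(x)$ for $x>0$. Under Assumption 2.2, this holds for all $x\ge x_0$ and $n\le\infty$ with a single $c>0$.*

*Proof.* The first assertion follows from $\Pr(S_n>x)\ge\Pr(X>0)^{n-1}r_i(x)$ for $i\le n$. For the second, put
$$R_n^*(x)=\sum_{i=0}^{n-1}\Pr\big(W>\varepsilon,\ W\Pi_i>x,\ \Pi_j\ge e^{\sigma j}\text{ for all }j\le i\big).$$
By (3.2) and (3.8), $R_n(x/y)\le Cy^\gamma(1\vee y)^{\alpha+1}R_n(x)$ for $x\ge x_0$ and $y>0$.

In $R_n(x)=\sum_{i<n}\Pr(W\Pi_i>x)$, first separate the event $W\le\varepsilon$. On its complement, split at an index $l\in\{0,\dots,i\}$ minimizing $e^{-\sigma l}\Pi_l$. By (3.3),
$$\begin{aligned}R_n(x)&\le C\varepsilon^\gamma R_n(x)+\sum_{l\ge0}\mathrm E\big[R_n^*(x/\Pi_l);\Pi_l\le e^{\sigma l}\big]\\&\le C(\varepsilon^\gamma+\theta^{l_0})R_n(x)+l_0R_n^*(xe^{-\sigma l_0}).\end{aligned}$$
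Fix $\varepsilon$ small and $l_0$ large. Using (3.2) again, we get $R_n^*(2x)\ge cR_n(x)$ for $x\ge x_0$.

For $1\le i\le n$, let $E_i$ be the intersection of three independent events:

1. $X_iY_i>\varepsilon$, $X_i\Pi_i>2x$, and $Y_{i-1}\cdots Y_{i-j}\ge e^{\sigma j}$ for all $1\le j<i$;
2. $\sum_{j=1}^{i-1}X_{i-j,-}\,e^{-\sigma(j-1)}\le\varepsilon/2$;
3. $0\le(S_n-S_i)/\Pi_i\le K$.

The probabilities of the first events sum to $R_n^*(2x)$. The second has probability bounded below, because $\sum_jX_{j,-}e^{-\sigma j}<\infty$ a.s. and $\Pr(X>0)>0$.

The third also has probability bounded below when $K$ is large. To see this, take $a>0$ with $\Pr(X>a)>0$. For large $l$, the event $\{X_1,\dots,X_l>a,\ \sum_{j>l}|X_j|\Pi_j\le aY_1\}$ has positive probability. On it, all the sums $S_k$ are nonnegative, and $\sup_kS_k<\infty$ a.s.

Thus $\sum_i\Pr(E_i)\ge cR_n(x)$. On $E_i$, for $0\le k<i$,
$$S_n-S_k\ge X_i\Pi_i-\tfrac\varepsilon2\Pi_{i-1}\ge\tfrac12X_i\Pi_i.$$
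Taking $k=0$ gives $S_n>x$. If $E_k$ also occurs for some $1\le k<i$, then $K\ge\frac\varepsilon2e^{\sigma(i-1-k)}$. So the number of events $E_i$ that can occur together is bounded by a constant, and the result follows. ∎

The last lemma controls the interaction between $X$ and $V_k$. For a function $h$, write
$$\Delta h(u,v)=h(u+v)-h(u)-h(v).$$
Suppose that $0\le h\le h^*$, that both functions vanish on $(-\infty,0]$, and that $|h(v+u)-h(v)|\le(|u|/v)h^*(v)$ for $v>0$ and $|u|\le v$. Considering $|u|\le|v|$ and $|v|\le|u|$ separately gives
$$|\Delta h(u,v)|\le(1\wedge|u/v|)\,h^*(v)+(1\wedge|v/u|)\,h^*(u).\tag{3.9}$$

Let $V^*=\sum_i|X_i|\Pi_i$. Here the sum is infinite under Assumption 2.2, and stops at the fixed horizon otherwise. Put $g(v)=\mathrm E(1\wedge|X|/v)$ and $g^*(v)=\mathrm E(1\wedge V^*/v)$. Both decrease to $0$. By (3.9) and independence,
$$\mathrm E\big[|\Delta h(X,V_k)|;|X|\vee|V_k|>K\big]\le\mathrm E\big[g(K\vee V_k)h^*(V_k)\big]+g^*(K)\,\mathrm Eh^*(X).\tag{3.10}$$

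We use two choices of $h$. The first is $h(y)=y_+^s$ with $0\le s\le\alpha$, for which $h^*=Ch$ is valid.

For the second, let $\xi$ be independent of everything else, with $\ln\xi$ uniform on $[0,\delta]$ or on $[-\delta,0]$, where $0<\delta\le1$. Put $h_i(y)=\Pr(y\xi\Pi_i>x)$. For $0<y<z$,
$$h_i(z)-h_i(y)\le\delta^{-1}\ln(z/y)\,q_i(x/(ez)).$$
So we may take $h_i^*(v)=2\delta^{-1}q_i(x/(2ev))$. This smoothing, and the telescoping identity below, are finite-horizon versions of devices of Goldie [8].

**Lemma 3.6.** *Let $n$ be fixed and finite, or let Assumption 2.2 hold. There are $\Gamma<\infty$ and $\varepsilon(K)\to0$ as $K\to\infty$ such that, for all $x>0$, we have $\Pr(V_n>x)\le\Gamma R_n(x)$ and*
$$\Big|\Pr(\xi V_n>x)-\mathrm ER_n(x/\xi)-\sum_{i=1}^n\mathrm E\big[\Delta h_i(X,V_{n-i});|X|\vee|V_{n-i}|\le K\big]\Big|\le\frac{\varepsilon(K)}\delta R_n(x).$$
*Under Assumption 2.2, $\Gamma$ and $\varepsilon(K)$ do not depend on $n\le\infty$.*

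*Proof.* We have $S_{k+1}\overset d=Y(X+S_k)$ and $M_{k+1}\overset d=Y(X+M_k)_+$. Hence $\mathrm Eh_{i-1}(V_{k+1})=\mathrm Eh_i(X+V_k)$, and telescoping gives
$$\Pr(\xi V_n>x)=\mathrm ER_n(x/\xi)+\sum_{i=1}^n\mathrm E\Delta h_i(X,V_{n-i}).\tag{3.11}$$
For $n=\infty$ this uses $\mathrm Eh_i(V_\infty)\to0$, which holds because $\Pi_i\to0$ a.s.

By (3.10) and (3.2), the error to be estimated is at most $C\delta^{-1}(T+g^*(K)R_n(x))$, where
$$T=\sum_{i=1}^n\mathrm E\big[g(K\vee V_{n-i})\,q_i(x/(2eV_{n-i}))\big].$$
Let $\Gamma_n=\sup\{\Pr(V_k>v)/R_k(v):1\le k\le n,\ v>0\}$. For finite $n$ this is finite, because $\Pr(V_k>v)\le R_k(v/k)$. Moreover, $T\le Cn\Gamma_ng(K)R_n(x)$. This settles the case of fixed $n$.

Now let Assumption 2.2 hold. The values $V_{n-i}\le x_0$ contribute at most $Cg(K)R_n(x)$ to $T$. Split the remaining values over the intervals $(x_0e^l,x_0e^{l+1}]$, $l\ge0$. Put $W_j=X\Pi_j$. By (3.8), for $v\ge x_0$ and $k\le n$,
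$$\Pr(V_k>v)\le\Gamma_nR_k(v)\le C\Gamma_n\sum_{j=1}^k\Pr(v<W_j\le ev).$$
So the remaining contribution is at most
$$C\Gamma_n\sum_{j\ge1}\ \sum_{i\le n-j}\mathrm E\big[g(K\vee(W_j/e))\,q_i(x/(2e^2W_j));W_j>x_0\big].$$
Fix $j$ and split the inner sum into two parts.

* Since $\mathrm Eq_i(z/W_j)=r_{i+j}(z)$, the part with $W_j>e^{\sigma j}$ is at most $Cg(K\vee e^{\sigma j-1})R_n(x)$.
* The part with $W_j\le e^{\sigma j}$ is at most $g(K)\Pr(W_j>1)\,Q_n(xe^{-\sigma j-2}/2)\le Cg(K)\theta^jR_n(x)$.

Because $\mathrm E\ln(|X|\vee1)<\infty$, we have $\sum_jg(e^{\sigma j-1})<\infty$. Therefore $T\le\varepsilon'(K)(1+\Gamma_n)R_n(x)$, where $\varepsilon'(K)\to0$ independently of $n$ and $x$.

It remains to bound $\Gamma_n$. Take $\ln\xi$ uniform on $[0,1]$. The part of (3.11) with $|X|\vee|V_{n-i}|\le K$ is at most $C_KR_n(x)$ in absolute value. Applying our estimates to all horizons up to $n<\infty$, with $K$ large, gives $\Gamma_n\le C_K'+\Gamma_n/2$. Thus $\sup_{n<\infty}\Gamma_n<\infty$. The bound extends to $n=\infty$ because $V_k\to V_\infty$ a.s. ∎

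## 4. Proofs

### 4.1. Proof of Theorem 2.1(a) and (b)

Fix an admissible sequence, with no restriction on $\mu_\alpha$ for the moment. Let $d_k^K$ be the expectation (2.2) with $s=\beta$, restricted to $\{|X|\vee|V_k|\le K\}$. Put
$$\Psi_K=R_n(x)+\sum_{i=1}^nd^K_{n-i}\,q_i(x).$$

If $\beta>0$, Lemma 3.4 on a finite grid and monotonicity give
$$\sum_{i=1}^n\ \sup_{y\le2eK}|q_i(x/y)-y_+^\beta q_i(x)|=o(R_n(x)).$$
If $\beta=0$, then $n$ is fixed and we use dominated convergence instead. In both cases Lemmas 3.4 and 3.6 yield
$$\big|\Pr(\xi V_n>x)-\mathrm E\xi^\beta\,\Psi_K\big|\le\big(\delta^{-1}\varepsilon(K)+o(1)\big)R_n(x).$$
The two choices of $\xi$ show that, up to a constant multiple of this error, $\Psi_K$ lies between $e^{-\alpha\delta}\Pr(V_n>x)$ and $e^{\alpha\delta}\Pr(V_n>x)$. Since $\Pr(V_n>x)\le\Gamma R_n(x)$ and $\delta$ is arbitrary,
$$\lim_{K\to\infty}\limsup\frac{|\Pr(V_n>x)-\Psi_K|}{R_n(x)}=0.\tag{4.1}$$
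By Lemmas 3.5 and 3.6, $\Pr(V_n>x)\asymp R_n(x)$. It remains to remove the truncation. In (a) and (b) we have $\beta=\alpha$.

Suppose first that $\mathrm EW^\alpha=\infty$. For every $L$, Lemma 3.4 gives
$$R_n(x)\ge\mathrm E[Q_{n-1}(x/W);W\le L]=\mathrm E[W^\alpha;W\le L]\,Q_{n-1}(x)+o(R_n(x)).$$
Hence $Q_{n-1}=o(R_n)$. Since $d_0^K=0$ and $\sup_k|d_k^K|<\infty$, we get $\Psi_K\sim R_n(x)$, as required.

Suppose next that $\mathrm EW^\alpha<\infty$. Since $Q_n\le CR_n$, it suffices to show that $d_k^K\to d_k(\alpha)$ as $K\to\infty$, uniformly over the relevant $k$. In (a), this follows from dominated convergence.

In (b), we claim that
$$\sup_{v>0}v^\alpha Q_\infty(v)<\infty.\tag{4.2}$$
For $\mu_\alpha<1$ this is Markov's inequality. For $\mu_\alpha=1$, put $T_i=\ln\Pi_i$. Then
$$\varphi(u):=e^{\alpha u}Q_\infty(e^u)=\sum_{i\ge1}\widetilde{\mathrm E}\big[e^{-\alpha(T_i-u)};T_i>u\big].\tag{4.3}$$
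Under $\widetilde\Pr$, the walk $T_i$ has drift in $(0,\infty]$ and is transient. Its renewal measure is therefore uniformly bounded on unit intervals, which proves (4.2).

Lemma 3.6 now gives $\Pr(V_k>v)\le\Gamma\,\mathrm EQ_\infty(v/X)\le Cv^{-\alpha}$ for all $k\le\infty$. By (3.10), the coefficients $d_k(\alpha)$ are finite and
$$\sup_{k\le\infty}|d_k(\alpha)-d_k^K|\le C\sum_{l\ge0}g(K\vee e^l)+Cg^*(K)\longrightarrow0\qquad(K\to\infty).\tag{4.4}$$
This completes the proof. ∎

### 4.2. Proof of Theorem 2.1(c)

Along an admissible sequence, $s=\beta(n/t)\to\beta$. By (4.1), it suffices to prove
$$\lim_{K\to\infty}\limsup\frac1{R_n(x)}\sum_{i=1}^n|d_{n-i}(s)-d^K_{n-i}|\,q_i(x)=0.\tag{4.5}$$

We may assume $a\le1\wedge\gamma$. Then $\mathrm E|X|^a$ and $\mathrm E(V^*)^a$ are finite. Put $b=\beta-a/2$ and $V_k^+=\sum_{i\le k}X_{i,+}\Pi_i$. By (3.9), for $s\in[\kappa,\alpha]$ with $s\le\beta+a/2$, the integrand in (2.2) is bounded in absolute value by
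$$Z_k=C\big(|X|^a(1+V_k^+)^b+(V^*)^a(1+X_+)^b\big).$$
For finite $k$, we have $\mathrm EZ_k\le C(k+1)^{b+1}(1\vee\mu_b)^k$.

If $\beta=\kappa$, then $\mu_b<1$ and $\mathrm EZ_\infty<\infty$. Since $\sup_k|V_k|\le V^*<\infty$, dominated convergence gives $\sup_{k\le\infty}|d_k(s)-d_k^K|\to0$ as $s\to\beta$ and $K\to\infty$. This proves (4.5) in this case.

If $\beta>\kappa$, then $n$ is eventually finite. Choose $\omega$ with $1\vee\mu_b<\omega<\mu_\beta$. We claim that eventually
$$R_k(x)\ge\omega R_{k-1}(x)\qquad\text{for all }2\le k\le n.$$
Otherwise there is an admissible sequence $(k-1,x)$, with $k\le n$, that violates this inequality. Its exponent $\beta'$ is at least $\beta$. But $R_k(x)\ge\mathrm ER_{k-1}(x/Y)$, so Lemma 3.4 and Fatou's lemma give $\liminf R_k(x)/R_{k-1}(x)\ge\mu_{\beta'}>\omega$, a contradiction.

Consequently, $q_{n-k}(x)\le C\omega^{-k}R_n(x)$ for $0\le k<n$. Since $\sum_k\omega^{-k}\mathrm EZ_k<\infty$, dominated convergence again gives (4.5). ∎

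### 4.3. Proof of Theorem 2.2

Write $\mu=\mu_\alpha$, $\nu=\mathrm EX_+^\alpha$ and $w_k=\mathrm EV_{k,+}^\alpha$. The $w_k$ with $1\le k\le n$ are finite and positive, and $d_k(\alpha)=w_{k+1}/\mu-w_k-\nu$. For $x\ge1$, put
$$a_i=r_i-\nu q_i-\mu^i\overline F,\qquad b_i=q_i-\mu q_{i-1}-\mu^{i-1}\overline G.$$
Theorem 2.1 and summation by parts give
$$\Pr(V_n>x)=A_n\overline F+B_n\overline G+\sum_{i=1}^n\big(a_i+\mu^{-1}w_{n-i+1}b_i\big)+o(R_n).\tag{4.6}$$

*Necessity.* For $x>K^2$,
$$r_i(x)\ge\mathrm E[q_i(x/X);X\le K]+\mathrm E[\overline F(x/\Pi_i);\Pi_i\le K].$$
Lemma 3.4 and the hypothesis on $F$ show that $a_i\ge-o(R_n)$. The same argument for $Y\Pi_{i-1}$ gives $b_i\ge-o(R_n)$.

For $n=\infty$, these lower bounds also hold for $\sum_{i\ge3}a_i$ and $\sum_{i\ge3}b_i$. Indeed, Lemma 3.4 bounds both $\sum_{i>N}(r_i-\nu q_i)$ and $\sum_{i>N}(q_i-\mu q_{i-1})$ below by $-o(R_\infty)$, while $\sum_{i>N}\mu^i\to0$ as $N\to\infty$.

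Thus (1.2) and (4.6) force $a_2,b_2=o(R_n)$. Also, (1.2) gives $R_n\asymp\overline F+\overline G$. The difference between the two sides of (2.4) is $a_2+\nu b_2$, so (2.4) follows.

*Sufficiency.* By (2.4) and (3.2), $r_2\asymp\overline H\asymp\overline F+\overline G$. The difference between the two sides of (2.4) can also be written as
$$\big(r_2-\mu\overline H-\mathrm EW^\alpha\,\overline G\big)+\mu a_1.$$
As above, each of these two terms is at least $-o(\overline H)$. Hence each is $o(\overline H)$. It follows that
$$\Pr(WY>x,W>K,Y>K)=\mathrm E[Y^\alpha;Y>K]\,\overline H(x)+\mathrm E[W^\alpha;W>K]\,\overline G(x)+o(\overline H(x)).\tag{4.7}$$

Let $Z\ge0$ be independent of $Y$, with a tail of the form $c_1\overline F+c_2\overline G+o(\overline H)$. Conditioning on $Y$ bounds $\Pr(ZY>x,Z>K,Y>K)$ by a fixed multiple of the left-hand side of (4.7). Therefore
$$\Pr(ZY>x)=\mu\Pr(Z>x)+\mathrm EZ^\alpha\,\overline G(x)+o(\overline H(x)).$$
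By induction,
$$q_i=i\mu^{i-1}\overline G+o(\overline H),\qquad r_i=\mu^i\overline F+i\mu^{i-1}\nu\,\overline G+o(\overline H).$$
So $a_i,b_i=o(\overline H)$, and (4.6) gives (1.2) for finite $n$.

Now let $\mu<1$ and $\gamma=\alpha/2$. By (4.7), there are $K$, $x_1\ge K$ and $\rho<1$ such that $\Pr(WY>x,W>K)\le\rho\overline H(x)$ for $x\ge x_1$. Put $k_i=\sup_{x\ge K}r_i(x)/\overline H(x)$. For $x\ge x_1$, Markov's inequality and (3.1) give
$$\begin{aligned}r_{i+1}(x)=\mathrm Er_i(x/Y)&\le k_i\Pr(WY>x,W>K)+C\mu_\gamma^i\,\mathrm E[(Y/x)^\gamma;Y>x/K]\\&\le(\rho k_i+C\mu_\gamma^i)\overline H(x).\end{aligned}$$
On $[K,x_1]$, Markov's inequality gives $r_{i+1}\le C\mu_\gamma^i\overline H$. Hence $k_{i+1}\le\rho k_i+C\mu_\gamma^i$, and $\sum_ik_i<\infty$. Dominated convergence in (4.6) proves (1.2) for $n=\infty$.

Finally, drop the logarithmic moment. Apply Lemma 3.6 with $X_+$ in place of $X$, and truncate the series as in [15]. For large $x$,
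$$\Pr(M_N>x)\le\Pr(M_\infty>x)\le\Pr(M_N>(1-\varepsilon)x)+\Gamma\,\overline H(\varepsilon x)\sum_{i>N}k_i.$$
Let $x\to\infty$, then $N\to\infty$, and then $\varepsilon\downarrow0$. Since $A_N\to A_\infty$ and $B_N\to B_\infty$, this gives (1.2) for $M_\infty$. ∎

### 4.4. Proof of Corollary 2.1

By (4.4) and the a.s. convergence $V_k\to V_\infty$, we have $\mathrm EX_+^\alpha+d_k(\alpha)\to D$, and $D$ is finite.

(a) The function $\varphi$ in (4.3) is bounded. It tends to $0$ as $u\to-\infty$, since $Q_\infty(v)\le Cv^{-\gamma}$. It tends to $1/(\alpha m)$ as $u\to\infty$, by the key renewal theorem on the line [7, Chapter XI].

The concentration function of a nondegenerate random walk tends to zero. Hence $\sup_n\widetilde\Pr(|T_n-t|\le K)\to0$ for each $K$. It follows that $\sup_ix^\alpha q_i(x)\to0$ and, uniformly in $n\in\mathbb N$,
$$x^\alpha Q_n(x)=\varphi(t)-\widetilde{\mathrm E}\varphi(t-T_n)=\frac{\widetilde\Pr(T_n>t)}{\alpha m}+o(1).$$
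Dominated convergence in $R_n(x)=\mathrm EQ_n(x/X)$ gives $x^\alpha R_n(x)=\mathrm EX_+^\alpha\,x^\alpha Q_n(x)+o(1)$, again uniformly.

Substituting in (2.3) gives the asserted formula, and likewise $x^\alpha\Pr(V_\infty>x)\to D/(\alpha m)$. Lemma 3.5 shows that $D>0$. The statement for $\tau>1/m$ follows from the weak law under $\widetilde\Pr$.

(b) We use a standard single-big-jump argument (compare [5]) to show that, uniformly in $i\le n$,
$$x^\alpha q_i(x)\sim i\,\ell_2(t-im),\qquad x^\alpha r_i(x)\sim\ell_1(t-im)+i\,\mathrm EX_+^\alpha\,\ell_2(t-im).\tag{4.8}$$
We treat $r_i$; for $q_i$, omit the factor $X$. Fix $0<\varepsilon<(1-m\tau)/2$, and call a factor *big* if it exceeds $x^\varepsilon$. We have
$$x^\alpha\Pr(X>x^\varepsilon,X\Pi_i>x)=\widetilde{\mathrm E}\big[(x/\Pi_i)^\alpha\,\overline F(x^\varepsilon\vee(x/\Pi_i))\big].$$
The integrand is at most $C\ell_1(t)$, and it equals $\ell_1(t-T_i)$ when $T_i\le(1-\varepsilon)t$. Uniformly in $i\le n$, we have $(T_i-im)/t\to0$ in $\widetilde\Pr$-probability. Also $n\widetilde\Pr(Y>x^\varepsilon)\to0$. So the expectation is asymptotic to $\ell_1(t-im)$, and the part with a second big factor is negligible.

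The same argument applies to a big $Y_j$, after also tilting the law of $X$ by $X_+^\alpha$. Each $Y_j$ contributes $(1+o(1))\,\mathrm EX_+^\alpha\,\ell_2(t-im)$.

The event with no big factor contributes at most
$$\mathrm EX_+^\alpha\ \widetilde\Pr\Big(T_i>(1-\varepsilon)t,\ \max_{j\le i}Y_j\le x^\varepsilon\Big).$$
Since $\rho_2>2$, there is $0<\delta\le1/2$ with $\widetilde{\mathrm E}|\ln Y|^{1+2\delta}<\infty$. For $\lambda=\delta\ln t/(\varepsilon t)$,
$$\widetilde{\mathrm E}[Y^\lambda;Y\le x^\varepsilon]\le1+\lambda m+C\lambda^{1+2\delta}t^\delta=1+\lambda(m+o(1)).$$
The exponential Markov inequality bounds the last probability by $t^{-\delta(1-\varepsilon-m\tau-o(1))/\varepsilon}$. This is $o(\ell_2(t))$ when $\varepsilon$ is small, which proves (4.8).

Substitution in (2.3) gives
$$x^\alpha\Pr(V_n>x)\sim\sum_{i=1}^n\ell_1(t-im)+D\sum_{i=1}^ni\,\ell_2(t-im).$$
By the uniform convergence theorem for regularly varying functions, these sums, divided by $n\ell_1(t)$ and $n^2\ell_2(t)$ respectively, converge to the two stated integrals. ∎
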